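\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\co}{co}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Catching reduced polytopes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $d\geq4$, Euclidean $d$-space contains reduced polytopes of infinitely many combinatorial types. Together with the three-dimensional example of Gonz\'alez Merino, Jahn, Polyanskii, and Wachsmuth \cite{GJPW}, this settles a question of Lassak \cite{Lassak1990} in all dimensions. For $d\geq5$, our polytopes also show that the diameter of a reduced polytope is not bounded in terms of its minimum width.
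\end{abstract}

\noindent\textbf{MSC(2020):} 52B11, 52A20

\section{Introduction}
A convex body is called \emph{reduced} if its minimum width drops whenever one passes to a smaller convex body. The notion goes back to Heil \cite{Heil}. It arises when a monotone functional is minimized among bodies of given minimum width, as in P\'al's problem \cite{Pal} for the volume, because only reduced bodies need to be considered there. All bodies of constant width are reduced, and so are the regular polygons with an odd number of sides. We refer to \cite{LM2011} for a survey.

In 1990, Lassak \cite{Lassak1990} asked whether a polytope in $\RR^d$, $d\geq3$, can be reduced. The first answers were all negative. In these dimensions, there is no reduced polytope among
\begin{itemize}[noitemsep]
\item the simplices \cite{MS} and, more generally, the pyramids \cite{AMa},
\item the simple polytopes \cite{AMb},
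\item the polytopes having $d+2$ vertices, $d+2$ facets, or fewer facets than vertices \cite{AMb}.
\end{itemize}
Gonz\'alez Merino, Jahn, Polyanskii, and Wachsmuth \cite{GJPW} then found a family of reduced polytopes in $\RR^3$, all with twelve vertices and of one combinatorial type. They left the case $d\geq4$ open, see also \cite[Problem~2]{Polyanskii}. Jahn and Winter \cite{JW}, who studied a combinatorial condition necessary for reducedness, describe this family as the only known examples beyond the plane. We are not aware of any later ones.

In this article, we construct reduced polytopes with arbitrarily many vertices in every dimension $d\geq4$. For $d\geq5$, they can be made arbitrarily long while their minimum width stays fixed. Reduced bodies with the latter property were found by Lassak, see \cite[p.~211]{LM2011}, but they are not polytopes.

From \cite{GJPW} we take the strategy of imposing a symmetry group, solving one equation for each orbit of vertices, and controlling the remaining widths by inequalities. While the equations are solved numerically there, we solve them by a fixed point argument near a degenerate configuration. The result is stated in Section~\ref{sec:class}, where the degenerate configuration is also described. In Section~\ref{sec:model}, we design a model for the width of its perturbations, and in Section~\ref{sec:proof} we turn the model into a polytope. No step relies on a computer.

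\section{Notation and basic results}
We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the Euclidean inner product and norm, $\co$ for the convex hull, and $a_+=\max\{a,0\}$. A \emph{convex body} is a compact convex set with interior points. For a non-empty compact set $K\subseteq\RR^d$ and $u\in\RR^d$, put
\[
h(K,u)=\max_{p\in K}\ip{u}{p},\qquad w(K,u)=h(K,u)+h(K,-u).
\]
The \emph{minimum width} of $K$ is $\omega(K)=\min_{\norm u=1}w(K,u)$. The vector $u$ \emph{exposes} $p\in K$ if $p$ is the only maximizer of $\ip u\cdot$ on $K$.

\begin{definition}
A convex body $K$ is \emph{reduced} if no convex body $K'\subsetneq K$ satisfies $\omega(K')=\omega(K)$.
\end{definition}

We use the easy half of a characterization due to Lassak \cite{Lassak2006}, see also \cite[Theorem~4]{AMb}.

\begin{lemma}\label{lem:criterion}
Let $P$ be a polytope and $\Omega>0$. Assume that $w(P,u)\geq\Omega\norm u$ for all $u$, and that each vertex of $P$ is exposed by a vector $u\neq0$ for which equality holds. Then $P$ is reduced and $\omega(P)=\Omega$.
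\end{lemma}
\begin{proof}
Clearly $\omega(P)=\Omega$. A convex body $K'\subsetneq P$ misses a vertex of $P$. The corresponding vector $u$ satisfies $w(K',u)<w(P,u)=\Omega\norm u$.
\end{proof}

From now on, $d=4+m$ with $m\geq0$, and we identify $\RR^d$ with $\CC\times\CC\times\RR^m$. Let $\theta=e^{2\pi\ii/3}$, and let $\Gamma$ be the group of the nine isometries which multiply the two complex coordinates by powers of $\theta$. The elements of $S=\{-1,1\}^2$ are called \emph{colors}, and those of $\Sigma=\{-1,1\}^m$ are called \emph{levels}. Two levels are \emph{neighbors} if they differ in exactly one coordinate. For $m=0$, there is a single level, it has no neighbors, and all terms involving $\RR^m$ vanish.

For $0<t/2<r<2t$ and $s=\pm1$, put
\begin{equation}\label{eq:orbit}
z(t,r,s)=t+\ii s\,\frac{2r-t}{\sqrt3},\qquad\text{so that}\qquad
\theta^sz(t,r,s)=-r+\ii s\,\frac{2t-r}{\sqrt3}.
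\end{equation}
The third point $\theta^{-s}z(t,r,s)$ has real part $r-t$, which lies strictly between $-r$ and $t$. Let $H(t,r)$ be the hexagon spanned by the six points $\theta^jz(t,r,\pm1)$. It is invariant under conjugation and under multiplication by $\theta$. These maps bring every complex number to the form $\pm\xi$, where
\begin{equation}\label{eq:sector}
\xi=a+\ii\sqrt3\,b,\qquad 0\leq b\leq a/3.
\end{equation}
For such $\xi$, we have $\abs\xi^2\leq a^2+ab$. Together with \eqref{eq:orbit}, this gives
\begin{equation}\label{eq:hexagon}
\abs\xi\leq a+\tfrac b2,\quad h(H(t,r),\xi)\geq ta+(2r-t)b,\quad h(H(t,r),-\xi)\geq ra+(2t-r)b.
\end{equation}

\section{A class of reduced polytopes}\label{sec:class}
Our result reads as follows.

\begin{theorem}\label{thm:main}
Let $d\geq4$ and $N\geq12d-3$ be integers. Then there is a reduced polytope in $\RR^d$ with exactly
\[
9\cdot2^{d-2}(6N+1)+6
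\]
vertices. If $d\geq5$, the ratio of its diameter to its minimum width can be made arbitrarily large.
\end{theorem}

The proof rests on three lemmas and is completed in Section~\ref{sec:proof}. The first lemma concerns the polytope which we are going to perturb. Fix $L\geq100$, and put
\begin{gather*}
\Omega=9\sqrt2,\qquad R=\Omega-5,\qquad u_0=(1,1,0),\quad u_1=(1,0,0),\quad u_2=(0,1,0),\\
C=\co\Bigl(\bigl(H(5,5)\times H(5,3)\bigr)\cup\bigl(H(5,3)\times H(5,5)\bigr)\Bigr)\times[-L,L]^m,\\
K=\co\bigl(C\cup\Gamma(-Ru_1)\cup\Gamma(-Ru_2)\bigr).
\end{gather*}
Note that $7.7<R<7.8$. Since $z(t,r,s)$ is affine in $r$, the polytope $C$ contains the product $H(5,4)\times H(5,4)\times[-L,L]^m$. On $K$, the functional $\ip{u_0}\cdot$ has range $[-8,10]$, while $\ip{u_1}\cdot$ and $\ip{u_2}\cdot$ have range $[-R,5]$. Hence $w(K,u_k)=\Omega\norm{u_k}$ for $k=0,1,2$.

\begin{lemma}\label{lem:limit}
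If $u$ is not a real multiple of a vector in $\Gamma u_0\cup\Gamma u_1\cup\Gamma u_2$, then $w(K,u)>\Omega\norm u$.
\end{lemma}
\begin{proof}
Write $u=(\xi_1,\xi_2,\zeta)$ and $\rho=\abs{\xi_2}$. The bound $w(K,u)\geq2L\norm\zeta$ settles the case $\xi_1=\xi_2=0$. The assertion is invariant under $\Gamma$, under conjugating or interchanging the complex coordinates, and under multiplying $u$ by a non-zero real number. So we may assume that $\rho\leq\abs{\xi_1}$ and that $\xi_1=1+\ii\sqrt3\,b$ and $\pm\xi_2=a'+\ii\sqrt3\,b'$ are as in \eqref{eq:sector}. Put
\[
\nu=\Omega\sqrt{\abs{\xi_1}^2+\rho^2}=\Omega\sqrt{1+3b^2+\rho^2},
\]
so that $\Omega\norm u\leq\nu+\Omega\norm\zeta$. By \eqref{eq:hexagon},
\begin{equation}\label{eq:core}
w(K,u)\geq10(1+b)+8(a'+b')+2L\norm\zeta\geq10\abs{\xi_1}+8\rho+2L\norm\zeta.
\end{equation}

Suppose first that $49\rho>31\abs{\xi_1}$. Then
\[
(10\abs{\xi_1}+8\rho)^2-\nu^2=2(\abs{\xi_1}-\rho)(49\rho-31\abs{\xi_1})\geq0.
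\]
Thus \eqref{eq:core} yields $w(K,u)\geq\Omega\norm u$, and equality forces $b=b'=0$, $\rho=1$, and $\zeta=0$. This leaves $u=u_0$ and $u=(1,-1,0)$. For the latter vector, $w(K,u)\geq20>18=\Omega\norm u$.

Now let $49\rho\leq31\abs{\xi_1}$. As $\abs{\xi_1}\leq2/\sqrt3$, the point $(b,\rho)$ lies in $[0,\frac13]\times[0,\frac34]$. Consider
\[
f_1=\Omega+3b+4\rho,\qquad f_2=10(1+b)+8\rho,\qquad f_3=\tfrac32R(1+b).
\]
Applying \eqref{eq:hexagon} to $H(5,4)$, we get $h(K,u)\geq5+3b+4\rho+L\norm\zeta$. The triangle $\Gamma(-Ru_1)$ gives $h(K,u)\geq R(1+3b)/2$ and $h(K,-u)\geq R$. Using also \eqref{eq:core}, we obtain
\begin{equation}\label{eq:three}
w(K,u)\geq\max\bigl\{f_1+L\norm\zeta,\ f_2+2L\norm\zeta,\ f_3\bigr\}.
\end{equation}
In the following table, the values of $\nu$ are rounded up and those of the $f_k$ are rounded down.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
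(b,\rho)&(0,0)&(\frac17,0)&(\frac13,0)&(\frac15,\frac14)&(\frac13,\frac14)&(0,\frac23)&(0,\frac34)&(\frac13,\frac34)\\\hline
\nu&\Omega&13.12&14.70&13.85&15.04&15.30&15.91&17.53\\
f_1&\Omega&13.15&&14.32&&15.39&&\\
f_2&&&&14&15.33&15.33&16&19.33\\
f_3&&13.24&15.45&13.91&15.45&&&
\end{array}
\]
Let $\Pi_k$ be the convex hull of the points having an entry in the row of $f_k$. The three polygons $\Pi_k$ tile the rectangle. Since $\nu$ is convex and the $f_k$ are affine, we have $f_1>\nu$ on $\Pi_1\setminus\{(0,0)\}$, $f_2>\nu$ on $\Pi_2$, and $f_3\geq1.004\,\nu$ on $\Pi_3$. On $\Pi_1\cup\Pi_2$, the claim now follows from \eqref{eq:three} unless $b=\rho=0$ and $\zeta=0$, which means $u=u_1$. On $\Pi_3$, we get
\[
\Omega^2\norm u^2=\nu^2+162\norm\zeta^2\leq\Bigl(\frac1{1.004^2}+\frac{162}{4L^2}\Bigr)w(K,u)^2<w(K,u)^2.\qedhere
\]
\end{proof}

The six points of $\Gamma(-Ru_1)\cup\Gamma(-Ru_2)$ already meet the requirement of Lemma~\ref{lem:criterion}. We shall replace $C$ by the convex hull of many $\Gamma$-orbits in such a way that $u_0$ splits into many directions of minimum width, one for each orbit.

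\section{Setting the traps}\label{sec:model}
Let us first explain the idea. Along the line $(1+x,1-x,0)$ through $u_0$, the norm is a parabola up to second order, and the width of a polytope is piecewise affine. The graph of the width has to stay above the parabola and to touch it once for each orbit. It can only do so at a corner, and corners have to be paid for with new orbits. The construction closes up because, with the help of the imaginary directions, five orbits can produce six corners.

Affine functions on $\RR$ will be called \emph{lines}. The chords and tangents of the parabola are the lines
\[
\chi_{a,b}(x)=x^2+(x-a)(b-x).
\]
Let $Q$ be the function which equals $\chi_{j,j+1}$ on $[j,j+1]$ for each integer $j$. Its slope jumps by $2$ at every integer.

Suppose that for each color $s$ we are given a finite non-empty set of lines, with pointwise maximum $G_s$. For $y\in(-1,1)^2$, linear programming duality gives
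\begin{equation}\label{eq:duality}
G(x,y):=\min_{\eta\in\RR^2}\max_{s\in S}\bigl(G_s(x)+\ip\eta{y-s}\bigr)=\max_\lambda\sum_{s\in S}\lambda_sG_s(x),
\end{equation}
where $\lambda$ runs through all representations $y=\sum_s\lambda_ss$ of $y$ as a convex combination. We call the colored lines a \emph{block of length $n$ for $y$} if $G(x,y)=Q(x)$ for all $x\in[0,n+1]$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For each $y\in(-1,1)^2$, there is a block of length $1$ for $y$ with two lines of each color.
\item Let $N\geq1$, $s=(s_1,s_2)\in S$, and $s'=(-s_2,s_1)$. There is a block of length $6N-1$ for $s/2$ with $4N+1$ lines of color $s$, $N+1$ lines of color $s'$, and one line of each of the colors $-s$ and $-s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $\chi_{0,1}$ and $\chi_{1,2}$ in every color.

For (b), put $G_{-s}=G_{-s'}=0$. The representations of $s/2$ form a segment whose endpoints are $\frac34s+\frac14(-s)$ and $\frac12s+\frac14s'+\frac14(-s')$. Hence
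\[
G(\cdot,s/2)=\tfrac34G_s+\tfrac14(G_{s'}-G_s)_+.
\]
Let $\psi$ be the $6$-periodic function which interpolates the following values linearly:
\[
\begin{array}{c|cccccccc}
x&0&1/2&1&2&3&4&5&6\\\hline
\psi(x)&0&-4&0&8&12&12&8&0
\end{array}
\]
On $[0,6N]$, define $G_s=(4Q-\psi_+)/3$ and $G_{s'}=G_s+\psi$. Then $G(\cdot,s/2)=Q$ there. Modulo $6$, the slope of $\psi$ jumps by $16$ at $1/2$ and by $-4$ at $2,3,4,5$. The slope of $\psi_+$ jumps by $8$ at $0,1$ and by $-4$ at $2,3,4,5$. Consequently, the slope of $G_s$ jumps only at $2,3,4,5$, each time by $4$, and that of $G_{s'}$ jumps only at $1/2$, by $16$. Both functions are therefore convex. On $[0,6N]$, they are the maxima of $4N+1$ and $N+1$ lines, respectively.
\end{proof}

Fix $N\geq12d-3=12m+45$. For each level $\sigma$ and each color $s$, take three blocks, said to have level $\sigma$: a \emph{long} block for $s/2$ as in (b), and two \emph{short} blocks as in (a), one for each of the points
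\begin{equation}\label{eq:wallpoints}
\bigl(\tfrac{3+2e}6s_1,\tfrac{3-2e}6s_2\bigr),\qquad e=\pm1.
\end{equation}
Number these blocks from $1$ to $J=12\cdot2^m$. For a large number $M$, put
\[
X_j=(2j-J-1)M,\qquad X=JM,\qquad\eps=M^{-3/2}.
\]
If block $j$ has length $n$, we call $X_j+1,\ldots,X_j+n$ its \emph{nodes}. For large $M$, all nodes are distinct and lie in $[-X+1,X-1]$.

Next we define a finite set $V$ of \emph{items}, which will index the orbits. An \emph{ordinary item} $v$ carries a line $g_v$, a color $s_v$, and a level $\sigma_v$. Block $j$, of length $n$ and level $\sigma$, \emph{supplies} the following ordinary items:
\begin{enumerate}[label=(\roman*)]
\item for each of its lines $g$, the line $x\mapsto g(x-X_j)+x^2-(x-X_j)^2$, with the color of $g$ and level $\sigma$;
\item the lines $\chi_{X_j-3M/2,\,X_j+1/2}$ and $\chi_{X_j+n+1/2,\,X_j+3M/2}$, each in all four colors, with level $\sigma$;
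\item for each neighbor $\sigma'$ of $\sigma$, the line $\chi_{X_j,X_j}-M$, with color $(1,1)$ and level $\sigma'$.
\end{enumerate}
For a given color and level, there are $(5N+4)+16$ items of type (i), $24$ of type (ii), and at most $12m$ of type (iii). Their number is thus at most
\[
5N+44+12m\leq6N-1.
\]
We bring it to exactly $6N-1$ by adding copies of existing items. A copy counts as a separate item with the same data, type, and supplier. Finally, for each $(e,s,\sigma)\in\{-1,1\}\times S\times\Sigma$ we add a \emph{wall item} $v$ with $(e_v,s_v,\sigma_v)=(e,s,\sigma)$. Altogether,
\begin{equation}\label{eq:count}
\abs V=2^m\bigl(4(6N-1)+8\bigr)=2^{d-2}(6N+1).
\end{equation}

Now every item $v$ can be given a node $x_v$ of its own. The ordinary items of color $s$ and level $\sigma$ are matched arbitrarily with the nodes of the long block for $s/2$ of level $\sigma$. The wall item $(e,s,\sigma)$ gets the node of the short block of level $\sigma$ for the point \eqref{eq:wallpoints}. This is a bijection between items and nodes. We call the block with node $x_v$ the \emph{host} of $v$; it need not be the supplier of $v$. The host has level $\sigma_v$, and it is a block for a point which we denote by $y_v\in[-\frac56,\frac56]^2$.

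Put $I_v=[x_v-\frac18,x_v+\frac18]$ and $\mathcal C=[-\frac\eps4,\frac\eps4]^V$. For $c\in\mathcal C$ and $(x,\eta,\zeta)\in\RR\times\RR^2\times\RR^m$, define
\begin{align*}
A_v&=c_v-\eps(x-x_v)^2+\ip\eta{y_v}&&\text{for all items }v,\\
B_v&=(1-\eps)\bigl(g_v(x)-x^2\bigr)-\ip\eta{s_v}&&\text{for ordinary items }v.
\end{align*}
Let $\beta_\sigma$ be the maximum of $B_v$ over the ordinary items of level $\sigma$, and let
\[
E(x,\eta,\zeta)=\max_{v\in V}\bigl(A_v+\ip\zeta{\sigma_v}\bigr)+\max_{\sigma\in\Sigma}\bigl(\beta_\sigma-\ip\zeta\sigma\bigr).
\]
This function is our model for the amount by which the width exceeds $\Omega$.

\begin{lemma}\label{lem:model}
If $M$ is large enough, the following holds for all $c\in\mathcal C$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\abs x\leq X+1$ and $x$ lies in none of the intervals $I_v$, then $E\geq1/20$.
\item If $x\in I_v$, then $E\geq c_v$. Equality holds at a point $(x_v,\eta,0)$ which does not depend on $c$.
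\item If $x\in I_v$ and $E(x,\eta,\zeta)\leq1$, then at this point
\begin{align*}
\eps/4\leq A_v-A_{v'}&\leq M/4&&\text{for all items }v'\neq v,\\
M/2\leq\beta_{\sigma_v}-\beta_\sigma&\leq2M&&\text{for all neighbors $\sigma$ of $\sigma_v$},\\
\beta_{\sigma_v}-\beta_\sigma&\geq4mM&&\text{for all other levels }\sigma\neq\sigma_v.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
The constants in $O(\cdot)$ below depend only on $d$, $N$, and the blocks, and not on $M$ or $c$. For each item $v$,
\begin{equation}\label{eq:onelevel}
E\geq A_v+\beta_{\sigma_v}=c_v-\eps(x-x_v)^2+\max_{v'}\Bigl((1-\eps)\bigl(g_{v'}(x)-x^2\bigr)+\ip\eta{y_v-s_{v'}}\Bigr),
\end{equation}
where $v'$ runs through the ordinary items of level $\sigma_v$. Put $\tau=\abs{x-x_v}$. If $\tau\leq1$, we restrict the maximum to the items of type (i) supplied by the host of $v$. The definition of a block then gives
\begin{equation}\label{eq:near}
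E\geq c_v-\eps\tau^2+(1-\eps)\tau(1-\tau)=c_v+\tau(1-\eps-\tau).
\end{equation}
This proves the inequality in (b).

For (a), choose $j$ with $\abs{x-X_j}\leq M+1$, and let $x_v$ be a node of block $j$ nearest to $x$. Then $1/8<\tau\leq M+2$. If $\tau\leq3/4$, then \eqref{eq:near} yields $E\geq7/64-\eps\geq1/20$. Otherwise $x$ lies beyond the first or the last node, and one of the two lines $g$ in (ii) satisfies
\[
g(x)-x^2\geq(\tau-\tfrac12)(\tfrac M2-1)\geq\tfrac\tau3(\tfrac M2-1).
\]
This line comes in all colors, and $\max_s\ip\eta{y_v-s}\geq0$. Since $\eps\tau^2\leq\tau$ for large $M$, we get $E\geq1$ from \eqref{eq:onelevel}.

Now let $x\in I_v$. For an ordinary item $v'$, the definitions show that
\[
g_{v'}(x)-x^2\quad
\begin{cases}
=O(1)&\text{if $v'$ is of type (i) and supplied by the host of $v$},\\
\leq-M/2&\text{if $v'$ is of type (ii) and supplied by the host of $v$},\\
=-M+O(1)&\text{if $v'$ is of type (iii) and supplied by the host of $v$},\\
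\leq-M^2/2&\text{if $v'$ is supplied by another block}.
\end{cases}
\]
Indeed, for a chord $\chi_{a,b}$ of type (ii), the points $a$ and $b$ lie on the same side of $x$. Their distances from $x$ are at least $3/8$ and $3M/2-O(1)$ in the second case, and at least $M/2-O(1)$ and $2M-O(1)$ in the fourth. For types (i) and (iii) from another block $j$, the value is $-(x-X_j)^2+O(M)$.

Assume in addition that $\eta=O(1)$. Then $\beta_{\sigma_v}=O(1)$, and this maximum is attained by an item of type (i) supplied by the host of $v$. Moreover, $\beta_\sigma=-M+O(1)$ for the neighbors of $\sigma_v$, and $\beta_\sigma\leq-M^2/3$ for the remaining levels. If $v'\neq v$ has the same host as $v$, then $y_{v'}=y_v$, so $A_v-A_{v'}=O(\eps)$ and
\[
A_v-A_{v'}\geq\eps\bigl((\tfrac78)^2-(\tfrac18)^2\bigr)-\tfrac\eps2=\tfrac\eps4.
\]
If the hosts differ, then $M\leq\abs{x-x_{v'}}\leq2JM$, so $A_v-A_{v'}$ lies between $\sqrt M-O(1)$ and $O(\sqrt M)$. Hence all inequalities in (c) hold when $\eta=O(1)$ and $M$ is large.

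We apply this twice. First, $\max_s\ip\eta{y_v-s}\geq\norm\eta/6$, so \eqref{eq:onelevel} gives $E\geq\norm\eta/6-O(1)$. Thus $E\leq1$ implies $\eta=O(1)$, which proves (c). Second, let block $j$ be the host of $v$, and let $\eta^0$ attain the minimum in \eqref{eq:duality} for this block at $(x_v-X_j,y_v)$. We can choose $\eta^0$ independently of $M$ and $c$. At the point $(x_v,(1-\eps)\eta^0,0)$, the two maxima in $E$ are therefore attained by $v$ and by an item of type (i) supplied by block $j$. So \eqref{eq:near} is an equality there, which completes (b).
\end{proof}

\section{Closing the traps}\label{sec:proof}
It remains to realize the model by a polytope and to choose $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M$ as in Lemma~\ref{lem:model}. We construct a polytope depending on $c\in\mathcal C$ and on a small $\delta>0$. All limits refer to $\delta\to0$ and are uniform in $c$.

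\medskip\noindent\emph{Step 1: The orbits.}
For a line $f$ with slope $f'$, put
\[
[f]=\tfrac92\bigl(\delta^2f(0)+\delta f',\ \delta^2f(0)-\delta f'\bigr),\qquad\text{so that}\qquad\ip{[f]}{(1+\delta x,1-\delta x)}=9\delta^2f(x).
\]
For an item $v$ of color $s_v=(s_1,s_2)$, define
\begin{align*}
(t_1,t_2)&=(5,5)+[c_v+\eps\chi_{x_v,x_v}],\\
(r_1,r_2)&=\begin{cases}(4,4)+[(1-\eps)g_v]&\text{if $v$ is ordinary},\\
(4+e_v-\delta X,\ 4-e_v-\delta X)&\text{if $v$ is a wall item}.\end{cases}
\end{align*}
With $z_k=z(t_k,r_k,s_k)$, let
\[
p_v=(z_1,z_2,L\sigma_v),\qquad q_v=(\theta^{s_1}z_1,\theta^{s_2}z_2,L\sigma_v)\in\Gamma p_v,\qquad D=\co\bigcup_{v\in V}\Gamma p_v.
\]
The orbits of the wall items converge to the points spanning $C$, and the other orbits converge to points of $C$. Hence $D\to C$ in the Hausdorff metric.

We parametrize the hyperplane $u_0+u_0^\perp$ by
\[
u=u(x,\eta,\zeta)=\Bigl(1+\delta x+\tfrac{3\sqrt3}2\,\ii\,\delta^2\eta_1,\ \ 1-\delta x+\tfrac{3\sqrt3}2\,\ii\,\delta^2\eta_2,\ \ \tfrac9L\delta^2\zeta\Bigr).
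\]
For $\gamma>0$, the conditions $\delta\abs x,\delta^2\norm\eta,\delta^2\norm\zeta\leq\gamma$ describe a neighborhood $U_0$ of $u_0$ in this hyperplane which does not depend on $\delta$. By \eqref{eq:orbit} and the sentence following it, the limits of $p_v$ and $q_v$ are the unique maximizer and minimizer of $\ip{u_0}\cdot$ on the limit orbit, with values $10$ and $-8$. We can therefore fix $\gamma\leq\min\{\frac1{24},\frac1{9(X+1)}\}$ such that for small $\delta$ and all $u\in U_0$,
\begin{itemize}[noitemsep]
\item $p_v$ is the unique maximizer and $q_v$ is the unique minimizer of $\ip u\cdot$ on $\Gamma p_v$,
\item $\ip u{q_v}<\ip up<\ip u{p_v}$ for all $p\in\Gamma(-R'u_1)\cup\Gamma(-R'u_2)$ with $0\leq R'\leq7.8$.
\end{itemize}

\medskip\noindent\emph{Step 2: The width of $D$ on $U_0$.}
For each item $v$, let $y_v^\delta,s_v^\delta\in\RR^2$ have the coordinates $s_k(2r_k-t_k)/6$ and $s_k(2t_k-r_k)/6$, respectively. These have the sign of $s_k$. Moreover, $y_v^\delta\to y_v$ for all items, by \eqref{eq:wallpoints} in the case of wall items, and $s_v^\delta\to s_v$ for ordinary items. Define $A_v^\delta$ and $B_v^\delta$ like $A_v$ and $B_v$, using $y_v^\delta$ and $s_v^\delta$ instead of $y_v$ and $s_v$. For wall items, put
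\[
B_v^\delta=\frac2{9\delta}(e_vx-X)-(1-\eps)x^2-\ip\eta{s_v^\delta}.
\]
By \eqref{eq:orbit}, we have the exact identities
\begin{align}
\ip u{p_v}&=10+9\delta^2\bigl(\eps x^2+A_v^\delta+\ip\zeta{\sigma_v}\bigr),\label{eq:top}\\
-\ip u{q_v}&=8+9\delta^2\bigl((1-\eps)x^2+B_v^\delta-\ip\zeta{\sigma_v}\bigr).\label{eq:bottom}
\end{align}
Let $\beta_\sigma^\delta$ be the maximum of $B_v^\delta$ over all items of level $\sigma$. On $U_0$, it follows that
\begin{equation}\label{eq:excess}
E^\delta:=\frac{w(D,u)-\Omega\norm u}{9\delta^2}
=\max_{v\in V}\bigl(A_v^\delta+\ip\zeta{\sigma_v}\bigr)+\max_{\sigma\in\Sigma}\bigl(\beta^\delta_\sigma-\ip\zeta\sigma\bigr)-F^\delta,
\end{equation}
where
\[
F^\delta=\frac2{\delta^2}\biggl(\sqrt{1+\delta^2x^2+\delta^4\Bigl(\frac{27}8\norm\eta^2+\frac{81}{2L^2}\norm\zeta^2\Bigr)}-1\biggr)-x^2.
\]
We have $F^\delta\leq4\delta^2(\norm\eta^2+\norm\zeta^2)$, and $F^\delta\to0$ uniformly on bounded sets of $(x,\eta,\zeta)$. As a function of $\norm\zeta$, the term $F^\delta$ is increasing with derivative at most $\delta^2\norm\zeta$.

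\medskip\noindent\emph{Step 3: Only bounded $(x,\eta,\zeta)$ matter.}
Choose $\kappa$, independent of $c$ and $\delta$, such that all lines $c_v+\eps\chi_{x_v,x_v}$ and $(1-\eps)g_v$ are bounded below by $-\kappa(1+\abs x)$. In \eqref{eq:top}, use an ordinary item whose color and level match the signs of $\eta$ and $\zeta$. In \eqref{eq:bottom}, use an item of the opposite color and level: an ordinary one if $\abs x\leq X$, and the wall item with $e_vx=\abs x$ otherwise. The first choice contributes at least $\norm\eta/3+\norm\zeta$, while $F^\delta\leq(\norm\eta+\norm\zeta)/6$ on $U_0$. Thus
\[
E^\delta\geq\frac{\norm\eta+\norm\zeta}6+\frac2{9\delta}(\abs x-X)_+-x^2-2\kappa(1+\abs x)\qquad\text{on }U_0.
\]
If $\abs x\geq X+1$, then $\abs x-X\geq\abs x/(X+1)$. As $x^2\leq\gamma\abs x/\delta$, the right-hand side is then at least $\abs x\bigl(\frac1{9\delta(X+1)}-4\kappa\bigr)$, which is positive for small $\delta$. If $\abs x\leq X+1$, it is positive once $\norm\eta+\norm\zeta$ exceeds a constant. So there is $\Lambda$, independent of $c$ and $\delta$, such that $E^\delta>0$ at all points of $U_0$ whose parameters lie outside
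\[
Z=\{(x,\eta,\zeta):\abs x\leq X+1,\ \norm\eta\leq\Lambda,\ \norm\zeta\leq\Lambda\}.
\]
We enlarge $\Lambda$ so that $\Lambda\geq3mM$ and $Z$ contains the points from Lemma~\ref{lem:model}(b). For small $\delta$, we have $u(Z)\subseteq U_0$.

\medskip\noindent\emph{Step 4: The choice of $c$.}
Let $Z_v$ be the part of $Z$ where $x\in I_v$. Dropping the wall items from $\beta_\sigma^\delta$ shows that $E^\delta\geq E-o(1)$ uniformly on $Z$. By Lemma~\ref{lem:model}(a), $E^\delta$ is positive on $Z\setminus\bigcup_vZ_v$ for small $\delta$. On $Z_v$, we have $\abs x\leq X-7/8$, so the terms $B^\delta_{v'}$ of the wall items tend to $-\infty$. Hence $A^\delta_{v'}\to A_{v'}$, $\beta^\delta_\sigma\to\beta_\sigma$, and $E^\delta\to E$ uniformly on $Z_v$. By Lemma~\ref{lem:model}(b),
\[
\mu_v(c):=\min_{Z_v}E^\delta=c_v+o(1).
\]
For small $\delta$, the continuous map $c\mapsto(c_v-\mu_v(c))_{v\in V}$ therefore sends the cube $\mathcal C$ into itself. By Brouwer's theorem it has a fixed point, which we take as $c$ from now on. Then $\mu_v(c)=0$ for all $v$. In particular,
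\begin{equation}\label{eq:U0}
w(D,u)\geq\Omega\norm u\qquad\text{for all }u\in U_0.
\end{equation}

\medskip\noindent\emph{Step 5: Each $p_v$ is exposed by a vector with equality in \eqref{eq:U0}.}
Fix $v$ and a point $(x,\eta,\zeta)\in Z_v$ with $E^\delta=0$. For small $\delta$, we have $E\leq1$ there, so Lemma~\ref{lem:model}(c) applies. We keep $x$ and $\eta$ fixed and change only $\zeta$. Write $\sigma=\sigma_v$, let $\sigma^k$ be the neighbor differing from $\sigma$ in coordinate $k$, and put $b_k=\beta^\delta_\sigma-\beta^\delta_{\sigma^k}$. By uniform convergence,
\begin{equation}\label{eq:gaps}
0<A_v^\delta-A_{v'}^\delta<M/3,\qquad M/3<b_k<3M,\qquad\beta^\delta_\sigma-\beta^\delta_{\sigma'}\geq b_1+\dots+b_m
\end{equation}
for all $v'\neq v$, all $k$, and all levels $\sigma'\notin\{\sigma,\sigma^1,\ldots,\sigma^m\}$. If $m=0$, the first inequality and \eqref{eq:top} finish this step. So let $m\geq1$.

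Define $\zeta^*$ by $\zeta^*_k=\sigma_kb_k/2$. Then $(x,\eta,\zeta^*)\in Z_v$. For every level $\sigma'$, the number $\ip{\zeta^*}{\sigma-\sigma'}$ is the sum of those $b_k$ for which $\sigma'_k\neq\sigma_k$. By \eqref{eq:gaps}, at $\zeta^*$ the first maximum in \eqref{eq:excess} is attained only by $v$, and the second one is attained by $\sigma$. In particular, $u(x,\eta,\zeta^*)$ exposes $p_v$ in $D$.

Let $\Phi$ denote the sum of the two maxima, so that $\Phi(\zeta^*)=A_v^\delta+\beta_\sigma^\delta$. We estimate $\Phi(\zeta)$ by inserting the pairs $(v,\sigma)$, $(v,\sigma^k)$, and $(v',\sigma)$, where $v'$ is any item of level $\sigma^k$. Since $A_v^\delta-A_{v'}^\delta<b_k$, this gives
\[
\Phi(\zeta)-\Phi(\zeta^*)\geq\max\{0,\ 2\sigma_k\zeta_k-b_k,\ -2\sigma_k\zeta_k-b_k\}\qquad\text{for all }k.
\]
Thus $\Phi(\zeta)-\Phi(\zeta^*)\geq2\tau$, where $\tau=\max_k(\abs{\zeta_k}-\abs{\zeta^*_k})_+$. On the other hand, $\norm\zeta\leq\norm{\zeta^*}+\sqrt m\,\tau$. By Step~2, for small $\delta$,
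\[
F^\delta(x,\eta,\zeta)-F^\delta(x,\eta,\zeta^*)\leq\delta^2\Lambda\sqrt m\,\tau\leq2\tau.
\]
It follows that $E^\delta(x,\eta,\zeta^*)\leq E^\delta(x,\eta,\zeta)=0$. So equality holds in \eqref{eq:U0} for $u(x,\eta,\zeta^*)$.

\medskip\noindent\emph{Step 6: The last six vertices.}
Let $k\in\{1,2\}$. The functional $\ip{u_k}\cdot$ has range $[-5,5]$ on $C$. It takes the value $-R<-5$ at $-Ru_k$, and the values $0$ and $R/2<5$ at the other five points of $\Gamma(-Ru_1)\cup\Gamma(-Ru_2)$. Hence there is a compact neighborhood $U_k$ of $u_k$ in $u_k+u_k^\perp$, independent of $\delta$, such that for all $u\in U_k$ the vector $-u$ exposes $-Ru_k$ in $K$, and none of the six points maximizes $\ip u\cdot$ on $K$. In particular, $w(K,u)=h(C,u)+R$ on $U_k$. Define
\[
R_k=\max_{u\in U_k}\bigl(\Omega\norm u-h(D,u)\bigr),\qquad P=\co\bigl(D\cup\Gamma(-R_1u_1)\cup\Gamma(-R_2u_2)\bigr).
\]
Lemma~\ref{lem:limit} and $D\to C$ imply that $R_k\to R+\max_{U_k}(\Omega\norm u-w(K,u))=R$. Hence $P\to K$. For small $\delta$ and all $u\in U_k$, the vector $-u$ thus exposes $-R_ku_k$ in $P$, and
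\[
w(P,u)=h(D,u)+R_k\geq\Omega\norm u.
\]
By the definition of $R_k$, equality holds for some $u\in U_k$.

By the choice of $\gamma$ in Step~1, the six new points are neither maximizers nor minimizers for any $u\in U_0$. So \eqref{eq:U0} and Step~5 remain true for $P$ in place of $D$. As $P$ is $\Gamma$-invariant, we have shown that $w(P,u)\geq\Omega\norm u$ for all real multiples $u$ of vectors in $\Gamma U_0\cup\Gamma U_1\cup\Gamma U_2$. The remaining unit vectors lie in a compact set, independent of $\delta$, on which $w(K,\cdot)>\Omega$ by Lemma~\ref{lem:limit}. Since $P\to K$, also $w(P,\cdot)>\Omega$ on this set for small $\delta$.

Each of the points spanning $P$ is exposed by a vector $u$ with $w(P,u)=\Omega\norm u$. By Lemma~\ref{lem:criterion}, $P$ is reduced. The strict inequalities in Steps~1, 5, and 6 also show that these $9\abs V+6$ points are distinct, so \eqref{eq:count} gives the number of vertices. Finally, if $d\geq5$, the diameter of $P$ is at least $2L$, whereas $\omega(P)=9\sqrt2$ and $L\geq100$ was arbitrary.
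\end{proof}

\section{Concluding remarks}
By Theorem~\ref{thm:main} and \cite{GJPW}, reduced polytopes exist in every dimension $d\geq2$. We have not tried to save vertices: our smallest example in $\RR^4$ has $9762$ of them, and the number grows like $d\,2^d$. It would be interesting to know whether exponential growth is necessary.

The proof needs four parameters $t_1,t_2,r_1,r_2$ per orbit in order to prescribe the lines in \eqref{eq:top} and \eqref{eq:bottom} independently. For this reason it does not apply to $d=3$, and we do not know whether $\RR^3$ contains reduced polytopes of infinitely many combinatorial types. Nor do we know whether reduced polytopes of minimum width $1$ have bounded diameter for $d\in\{3,4\}$.

\end{document}
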